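# Percolation with a prescribed clustering spectrum: multiple phase transitions, undecidability, and a solvable regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniformly random graph with a given degree distribution, a given clustering spectrum and no degree correlations. Colomer-de-Simón and Boguñá observed a double percolation transition in simulations of this ensemble. We prove that, for suitable data, its unique giant component can have any finite number of phase transitions. We also prove that no Molloy–Reed criterion exists for the ensemble: whether it has a giant component is undecidable. On the other hand, we solve the model exactly when clustering is weak, and for general spectra when the degree correlations are left free. Finally, we show that the second threshold in the Bloznelis–Leskelä superposition model is not a singularity of the giant component.

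## 1. Introduction

### 1.1 The model

In a simple graph on $n$ vertices, let $d_v$ be the degree of $v$. Let $t_v$ and $t_{uv}$ count the triangles through the vertex $v$ and the edge $uv$. Write $N[v]$ for the closed neighbourhood of $v$. Define

$$n_k=\#\{v:d_v=k\},\qquad e_{kl}=\#\{(u,v)\text{ adjacent}:d_u=k,\ d_v=l\},\qquad T_k=\sum_{d_v=k}t_v .$$

These numbers, divided by $n$, form the *profile* of the graph. The degree distribution is $p_k=n_k/n$, and its size-biased version is $q_k=kp_k/\sum_j jp_j$. The *clustering spectrum* is $c_k=T_k/(\binom k2 n_k)$, with $c_0=c_1=0$. The graph is *uncorrelated* if $e_{kl}=q_kq_l\sum_j jn_j$ for all $k,l$.

Let $U_n(p,c)$ be uniformly distributed over the uncorrelated graphs on $[n]$ with degree distribution $p$ and clustering spectrum $c$. Here $n$ ranges over the integers for which such a graph exists. This is the uncorrelated case of the "$2.5k$-random graph", a standard null model for real networks [16].

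Write $G[\theta]$ for bond percolation on $G$ with retention probability $\theta$, and $L_1\ge L_2\ge\cdots$ for component sizes. Limits of random quantities are in probability, and "whp" means with probability tending to one.

### 1.2 Previous results

When only degrees are prescribed, the giant component is well understood through the work of Molloy and Reed [14], Bollobás and Riordan [4], and Joos, Perarnau, Rautenbach and Reed [13]. Serrano and Boguñá [17] sought a corresponding theory in terms of the clustering spectrum.

Colomer-de-Simón and Boguñá [7] simulated networks with fixed degree correlations and a target spectrum, and reported two percolation transitions. Their analytic support was a different, unclustered model: two Erdős–Rényi graphs joined by $o(n)$ edges. Hébert-Dufresne and Allard [10] showed that such numerical signatures can also come from a single smeared transition.

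The rigorous percolation results I know of concern models in which triangles or communities are planted [2, 3, 11]; see also [15]. In one such model, Bloznelis and Leskelä [2] found a second threshold, at which a reproduction number becomes infinite. They interpreted it as the double transition of [7].

For uniform ensembles, van der Hoorn, Lippner and Mossel [12] proved that a typical *regular* graph with linearly many triangles consists of cliques and an almost triangle-free part. For other degree distributions, a similar shattering was predicted non-rigorously in [1].

Realising a joint degree matrix with a given number of triangles is NP-hard (see [18]). Bulitko [6] and Csóka [8] proved undecidability results on the existence of graphs with prescribed *neighbourhoods*, which are much more restrictive data than the averages $c_k$.

### 1.3 New results

For a sequence of graphs, define the susceptibility, or mean finite cluster size, by

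$$\chi(\theta)=\lim_{t\to\infty}\limsup_{n}\ \frac1n\,\mathbb E\sum_{i:\,L_i\le t}L_i(G[\theta])^2 .$$

**Theorem 1 (multiple transitions).** *For every $R\ge1$ there is a sequence $G=U_n(p^{(n)},c^{(n)})$, with bounded degrees and convergent data $(p^{(n)},c^{(n)})$, such that for every $\theta\in(0,1)$,*

$$L_1(G[\theta])/n\to g(\theta),\qquad L_2(G[\theta])/n\to0 .$$

*The function $g$ is continuous, and it is real-analytic except at $\frac12,\frac13,\dots,\frac1{R+1}$. At each of these $R$ points, $g'$ jumps and $\chi=\infty$. Elsewhere $\chi<\infty$.*

**Theorem 2 (no Molloy–Reed criterion).** *No algorithm, given finitely supported rational $(p,c)$ for which $U_n(p,c)$ exists for infinitely many $n$, distinguishes between the following two cases:*

1. *the components of $U_n(p,c)$ have size bounded independently of $n$;*
2. *$L_1(U_n(p,c))/n$ converges to a positive constant.*

*Nor can any algorithm approximate $\lim L_1/n$ to a requested precision whenever this limit exists.*

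Theorem 3 gives a complete answer in two settings.

**(A) Weak clustering.** Let $G=U_n(p,c)$, where $p$ and $c$ are rational. Assume that $p$ has finite support in $\{2,3,\dots\}$, that $p_2<1$, and that $c_k<q_k$ on the support. Let $n$ run through the multiples of a suitable integer. Put

$$P_{kl}=\frac{q_l-\mathbf 1_{k=l}\,c_k}{1-c_k}.$$

**(B) Free correlations.** Take degree counts with even degree sum such that $n_k/n\to p_k$ and $\sum kn_k/n\to\sum kp_k<\infty$. Assume the maximum degree is at most $n^{1-\delta}$ for some $\delta>0$, so power laws with any exponent above 2 are allowed. Let $c_k\in[0,1]$ be arbitrary for $k\ge2$, with $p_k(1-c_k)>0$ for some $k\ge3$. Let $G$ be uniform among the graphs with these $n_k$ and with

$$T_k=\tbinom k2(k+1)\lfloor c_kn_k/(k+1)\rfloor .$$

No constraint is placed on $e_{kl}$. Put

$$P_{kl}=\frac{lp_l(1-c_l)}{\sum_j jp_j(1-c_j)}.$$

The rounding ensures feasibility. The proof also permits any larger set of vectors $(T_k)$ on which $T_k/n\to\binom k2p_kc_k$ uniformly, for each $k$.

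**Theorem 3 (exact solution).** *In settings (A) and (B), whp all but $o(n)$ of the vertices lying in triangles belong to components that are cliques. For $\theta\in(0,1)$ we have $L_2(G[\theta])/n\to0$ and*

$$\frac{L_1(G[\theta])}n\to g(\theta)=\sum_kp_k(1-c_k)(1-\xi_k^{\,k}),$$

*where $\xi$ is the smallest nonnegative solution of $\xi_k=1-\theta+\theta\sum_lP_{kl}\,\xi_l^{\,l-1}$. The function $g$ vanishes for $\theta\le\theta_c$, and is positive and real-analytic on $(\theta_c,1)$. The threshold is determined by*

$$\text{(A)}\quad\sum_k \frac{q_k\,\theta_c(k-1)}{1-c_k+c_k\theta_c(k-1)}=1,\qquad\qquad\text{(B)}\quad\theta_c=\frac{\sum_k kp_k(1-c_k)}{\sum_k k(k-1)p_k(1-c_k)} .$$

**Proposition 4.** *In the bond-percolated superposition model of [2], for every layer type distribution with finite positive mean layer size, the limiting giant density is real-analytic at every $\theta\in(0,1)$ where it is positive.*

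So when the two thresholds of [2] are distinct, the second marks a change inside the layers but is not a singularity of the giant.

**Scope.** The data in Theorems 1 and 2 are specially constructed. Their degrees are bounded but very large, and the proofs use that the constraints hold exactly. I do not decide whether the particular power-law instance simulated in [7] has two transitions.

## 2. Uncorrelated ensembles simulate coloured graphs

In an uncorrelated graph, every two degree classes are joined by their full share of edges. We show that a clustering spectrum can force all the unwanted edges into bounded components. What remains has a structure of our choosing.

Fix a simple graph $F$ on $[r]$ without isolated vertices, and integers $a_1,\dots,a_r\ge2$. Write $i\sim j$ for adjacency in $F$, so that $i\not\sim j$ includes the case $i=j$.

A *core* is a simple graph $X$ with vertices coloured by $[r]$, in which vertices of colour $i$ have degree $a_i$ and every edge joins colours adjacent in $F$. Let $\bar e_{ij}(X)$ count the edges between colours $i$ and $j$. Let $\bar T_i(X)$ be the sum of $t_v$ over the vertices of colour $i$.

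**Theorem 5 (simulation).** *From $F$ and $(a_i)$ one can compute integers $\pi_i,u_i,\Delta$ and a positive continuous function $\kappa$ on $[0,1]^r$ with the following property.*

*Let $x\in(0,1]^r$ be rational, and let $X_0$ be a core with $\bar e_{ij}(X_0)=\lambda x_ix_j$ for all $i\sim j$, where $\lambda>0$. Then one can compute an uncorrelated graph $G_0$ of maximum degree $\Delta$ such that every $n$-vertex graph $G$ with the profile of $G_0$ is the disjoint union of*

- *components with at most $2\Delta$ vertices, and*
- *a decorated core: a core $X$ in which each vertex of colour $i$ is completely joined to $\pi_i$ private copies of $K_{u_i}$.*

*This core satisfies*

$$\bar e_{ij}(X)=\kappa(x)\,n\,x_ix_j\quad(i\sim j),\qquad \bar T_i(X)\ge\frac{\kappa(x)n}{\lambda}\,\bar T_i(X_0).\tag{1}$$

*If $G$ is uniformly random, then conditionally on the coloured vertex set of $X$ and on $(\bar T_i(X))$, the core $X$ is uniform among the cores with these data and these edge counts.*

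### Step 1. Choosing the degrees

There will be *heavy* degrees $d_1,\dots,d_r$, and *light* degrees

$$w_i,\ u_i\quad(i\in[r]),\qquad u_{ij},\ s_{ij}=s_{ji}\quad(i\not\sim j),\qquad M.$$

The symbols $u_{ij}$ are indexed by ordered pairs. In increasing order, the light degrees will be:

1. $w_1,u_1,w_2,u_2,\dots,w_r,u_r$;
2. all the $u_{ij}$, and the $s_{ij}$ with $i\ne j$;
3. the $s_{ii}$;
4. $M$.

We want the following multisets, called the *lists of colour $i$*, to be the only multisets of light degrees with sum close to $d_i$.

| List | Elements | $d_i$ minus their sum |
|---|---|---|
| idle | $M$ and $w_i$ | $0$ |
| open | $\pi_i$ copies of $u_i$ | $a_i$ |
| $j$-closed, for $j\not\sim i$ | two copies of $s_{ij}$, and $\pi_{ij}$ copies of $u_{ij}$ | $-1$ |

We first assign real values to the light symbols. Put $\hat M=1$, and consider the symbol $\ell$ places below $M$ in the order.

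- If it is $w_i$ or $s_{ij}$, choose its value in $[\frac12 100^{-\ell},100^{-\ell}]$. Use rational multiples of square roots of distinct primes, so that these values and $1$ are linearly independent over $\mathbb Q$.
- If it is $u_i$ or $u_{ij}$, choose a prime $\pi_i$ or $\pi_{ij}$ in $[100^\ell,2\cdot100^\ell]$, and put
$$\hat u_i=\frac{1+\hat w_i}{\pi_i},\qquad \hat u_{ij}=\frac{1+\hat w_i-2\hat s_{ij}}{\pi_{ij}} .$$

Consecutive values differ by a factor of more than 40.

*The only multisets of these values with sum $1+\hat w_i$ are the lists of colour $i$.* Indeed, for $k\ne i$ the coefficient of $\hat w_k$ excludes $w_k$, $u_k$ and every $u_{kj}$. Let $m_i,m_{ij}$ be the multiplicities of $u_i,u_{ij}$, and put $\sigma=m_i/\pi_i+\sum_jm_{ij}/\pi_{ij}$. The coefficients of $1$ and $\hat w_i$ show that $M$ and $w_i$ both have multiplicity $1-\sigma$. So $\sigma\in\{0,1\}$. Since the primes are distinct, each summand of $\sigma$ is an integer. Hence either all summands vanish, or one equals 1 and the rest vanish. The coefficients of the $\hat s_{kj}$ now determine the remaining multiplicities.

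Next take a large integer $M$ and put $s_{ij}=\lfloor M\hat s_{ij}\rfloor$. By the Chinese remainder theorem, choose $d_i=M(1+\hat w_i)+O(1)$ with

$$d_i\equiv a_i \pmod{\pi_i},\qquad d_i\equiv2s_{ij}-1\pmod{\pi_{ij}}\quad(j\not\sim i).$$

Define $w_i,u_i,u_{ij}$ by the last column of the table. Every light degree then satisfies $s=M\hat s+O(1)$.

Put $\Delta=\max d_i$, $a=\max a_i$ and $C=\lceil3/\hat w_1\rceil$. There are only finitely many multisets of at most $C$ symbols, so we can fix $M$ so large that:

- **(D1)** consecutive light degrees differ by a factor of at least 10, and $M<d_i\le1.02M$;
- **(D2)** $2\Delta/w_1\le C$ and $a(1+Ca)<\sqrt M\le w_1/2$;
- **(D3)** every multiset of at most $C$ light degrees with sum within $C\sqrt M$ of $d_i$ is a list of colour $i$.

Call a vertex light or heavy according to its degree. A heavy vertex of degree $d_i$ has colour $i$.

### Step 2. Constructing $G_0$

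Call an edge $uv$ with $d_u\le d_v$ *nested* if $N[u]\subseteq N[v]$. Equivalently, it attains equality in the familiar bound $t_{uv}\le\min(d_u,d_v)-1$ (cf. [17]).

For light degrees $t\le s$, let $D(s,t)$ be the complete join of $K_{t-1}$ and an independent set of size $s-t+1$. It has $s$ vertices, and $D(s,s)=K_s$. If one further vertex is joined to all of it, its two parts acquire degrees $s$ and $t$ respectively.

We use four kinds of pieces.

1. *The decorated core $X_0$.*
2. *Closed pairs*, for $i\not\sim j$. Take two adjacent vertices and join both to two disjoint copies of $K_{s_{ij}-1}$. Join the first to $\pi_{ij}$ private copies of $K_{u_{ij}}$, and the second to $\pi_{ji}$ private copies of $K_{u_{ji}}$. The two vertices have degrees $d_i$ and $d_j$.
3. *Idle pieces of colour $i$.* Join one vertex to all of $D(w_i,t')$ and $D(M,t)$, where $t'\le w_i<t$.
4. *Reservoir pieces.* Join one vertex to all of $D(s,t)$.

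In every piece, each edge with a light end is nested. We take nonnegative rational numbers of copies of the pieces, and clear denominators at the end. Our target is $e_{kl}=q_kq_l$ for the following probability vector $q$.

Let $\varepsilon>0$ be a small rational number, and put $\gamma_i=\sum_{j\sim i}x_j/a_i+\sum_{j\not\sim i}x_j$. Set $q_{d_i}=\varepsilon x_i$. On the light degrees, define $q$ through its partial sums:

$$q_{\le w_i}=w_i\Big(\frac1{d_i}-\varepsilon\gamma_i\Big),\qquad q_{\le M}=1-\varepsilon\sum_ix_i,\qquad q_{\le s}=\frac sM\ \text{ for all other light }s .$$

At $\varepsilon=0$, (D1) gives $q_s>0.8\,s/M$ and $\sum_{t<s}q_t\le0.1\,s/M$. Therefore

$$q_s>\sum_{t<s}q_t\,\frac{t-1}{s-t+1}\qquad\text{for every light }s.\tag{2}$$

All perturbations of (2) below are $O(\varepsilon)$, uniformly in $x\in(0,1]^r$. So one computable $\varepsilon$ works for all $x$.

**Heavy–heavy edges.** Take $\varepsilon^2/\lambda$ copies of the decorated $X_0$. Take $\varepsilon^2x_ix_j$ closed pairs for each unordered pair $i\not\sim j$ with $i\neq j$, and $\varepsilon^2x_i^2/2$ closed pairs for $i=j$. Then $e_{d_id_j}=q_{d_i}q_{d_j}$ for all $i,j$.

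These pieces contain $\varepsilon^2x_i\gamma_i$ vertices of colour $i$. To reach $n_{d_i}=q_{d_i}/d_i$, we need $\iota_i=\varepsilon x_i(1/d_i-\varepsilon\gamma_i)$ idle pieces of colour $i$.

**Heavy–light edges.** Fix $i$. Let $b_s$ be the number of edges between degrees $d_i$ and $s$ that the idle pieces must supply. Then $b_s=\varepsilon x_i(q_s+O(\varepsilon))$.

In pieces 1 and 2, no vertex of colour $i$ has a neighbour of degree at most $w_i$. Hence $\sum_{s\le w_i}b_s=\varepsilon x_iq_{\le w_i}=w_i\iota_i$. Counting degrees gives $\sum_sb_s=d_i\iota_i$, so $\sum_{s>w_i}b_s=M\iota_i$.

For each $t$ with $w_i<t<M$, take $b_t/(M-t+1)$ copies of $D(M,t)$. By (2), these use fewer than $b_M$ vertices of degree $M$. Supply the remainder by copies of $D(M,M)$. Every copy has $M$ vertices, so there are $\iota_i$ copies in all. In the same way, (2) with $s=w_i$ yields $\iota_i$ graphs $D(w_i,t')$ supplying $(b_s)_{s\le w_i}$. Pair the two collections to form the idle pieces.

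**Light–light edges.** So far there are $O(\varepsilon)$ such edges. For $t<s$, the reservoir piece built on $D(s,t)$ adds $t(s-t+1)$ to $e_{st}$ and $t(t-1)$ to $e_{ss}$, and affects no other pair of degrees. Use these pieces to bring every $e_{st}$ with $t<s$ up to $q_sq_t$. By (2), $e_{ss}$ is still below $q_s^2$. Complete it with the reservoir pieces $K_{s+1}$.

The result is uncorrelated. Before denominators are cleared it has $\sum_kq_k/k$ vertices, and we define $\kappa(x)=\varepsilon^2\big/\sum_k(q_k/k)$.

### Step 3. Rigidity

Let $G$ be any graph with the profile of $G_0$.

**Light components.** For every light degree $s$,

$$2T_s=\sum_{d_v=s}\ \sum_{u:\,uv\in E(G)}t_{uv}\le\sum_le_{sl}\,(\min(s,l)-1).$$

Equality holds for $G_0$ and depends only on the profile. So every edge of $G$ with a light end is nested.

Let $D$ be a component of the subgraph induced by the light vertices. Let $s(D)$ be the largest $G$-degree in $D$, attained at $z$. Every light neighbour $y$ of $z$ has $N[y]\subseteq N[z]$, so $D\subseteq N[z]$.

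If a heavy vertex $v$ is adjacent to $y\in D$, then $N[y]\subseteq N[v]$. By connectedness, $v$ is adjacent to all of $D$ and to all other heavy neighbours of $D$. Write $\rho(D)+1$ for the number of heavy neighbours of $D$. Counting the neighbours of $z$ gives $|D|=s(D)-\rho(D)$.

Consequently, if a heavy vertex $v$ has $h$ heavy neighbours, then

$$d_v-\sum_Ds(D)=h-\sum_D\rho(D),\qquad0\le\rho(D)\le h,\tag{3}$$

where $D$ runs over the light components adjacent to $v$.

Call $v$ *tame* if $h\le\sqrt M$, and *wild* otherwise. By (D2), a light component with $\rho(D)\le\sqrt M$ has at least $w_1/2$ vertices. So any heavy vertex is adjacent to at most $C$ such components. By (3) and (D3), the multiset $\{s(D)\}$ at a tame vertex of colour $i$ is a list of colour $i$.

**A charge.** Let $v$ be a heavy vertex of colour $i$. Let $\omega$ count its neighbours of degree at most $w_i$. Let $h^+$ count its heavy neighbours of colours $j\sim i$, and put $h^-=h-h^+$. Define

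$$\phi(v)=\frac{\omega}{w_i}+\frac{h^+}{a_i}+h^-\ \ge\ \frac\omega{w_i}+\frac h{a_i}.$$

In $G_0$, every heavy vertex has charge exactly 1. The total charge is a linear function of $(e_{kl})$. Hence in $G$ also,

$$\sum_{v\text{ heavy}}(\phi(v)-1)=0.\tag{4}$$

We examine a tame vertex $v$ of colour $i$ according to its list.

- *Idle.* The component with $s(D)=w_i$ gives $\omega\ge w_i-h$. Since $w_i>a_i$, we have $\phi(v)\ge1$, with equality only if $h=0$.

- *Open.* By (3), $h=a_i+\sum\rho(D)$, so $\phi(v)\ge1$. Since $a_i\ge2$, equality forces $h^+=a_i$, $h^-=0$, $\omega=0$ and every $\rho(D)=0$. No light degree lies strictly between $w_i$ and $u_i$. So in the case of equality, each adjacent component is a private $K_{u_i}$.

- *$j$-closed.* By (3), $\sum\rho(D)=h+1$. So $v$ shares a component $D$ with a heavy neighbour $v'$, and $s(D)\in\{s_{ij},u_{ij}\}$. If $v'$ is tame, its list contains $s(D)$, so $v'$ is closed and has colour $i$ or $j$. Then $h^-\ge1$ and $\phi(v)\ge1$, with equality only if $h=1$.

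A wild vertex has charge greater than $\sqrt M/a>1+Ca$.

It follows that a vertex of charge less than 1 is tame and closed, has $h<a$, and shares a component $D$ with a wild vertex. This component has $\rho(D)<a$. Each wild vertex is adjacent to at most $C$ such components, so it accounts for at most $Ca$ vertices of charge less than 1. Each of these contributes at least $-1$ to (4).

If a wild vertex existed, the sum in (4) would therefore be positive. So there are no wild vertices, and every charge equals 1.

**Conclusion.** Idle vertices lie in components of size $d_i+1$. Closed vertices are matched to each other, and each pair lies in a component of size at most $2\Delta$. The open vertices span a core $X$, decorated as claimed. This core contains every edge between colours $i\sim j$, which gives the first part of (1).

By (3), a closed pair of colours $i,j$ shares exactly two light components. If $i\ne j$, both have $s(D)=s_{ij}$, since this is the only degree the two lists can have in common. If $i=j$, both have $s(D)\le s_{ii}$, by the ordering of the degrees. Either way, the edge joining the pair lies in at most $2s_{ij}-2$ triangles. Hence

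$$2T_{d_i}\le\sum_{s\text{ light}}e_{d_is}(s-1)+\sum_{j\not\sim i}e_{d_id_j}(2s_{ij}-2)+2\bar T_i(X).$$

Equality holds for $G_0$, which gives the second part of (1).

Finally, replace $X$ by any core on the same coloured vertex set with the same $\bar e_{ij}$ and $\bar T_i$. This preserves the profile of $G$, and the new graph has the replacement as its core. This proves conditional uniformity. ∎

## 3. Undecidability: proof of Theorem 2

We use the theorem of Bridson and Wilton [5, Theorem A]: *no algorithm determines whether a finitely presented group has a proper subgroup of finite index.*

Given a finitely presented group $\Gamma$, compute a finite connected graph $B$, with at least one edge, such that filling in all its triangles gives a complex with fundamental group $\Gamma*\Gamma*\Gamma$. The 1-skeleton of the barycentric subdivision of a triangulated presentation complex will do.

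### The core is a random cover

List the edges of $B$ as $f_1,f_2,\dots$. Extend $f_\ell$ to a clique $Q_\ell$ by adding $2^\ell-1$ new vertices, and call the resulting graph $F$.

Apply Theorem 5 with $a_i=\deg_F(i)$, $x_i=1$ and $X_0=F$. Let $(p,c)$ be the data of $G_0$. By (1), the core $X$ of $U_n(p,c)$ has $N=\kappa(x) n$ vertices of each colour, and $\bar T_i(X)\ge N\bar T_i(F)$.

For a new colour $i\in Q_\ell$ we have $\bar T_i(F)=\binom{a_i}2$, the largest possible value. So every vertex of colour $i$ has a clique as its closed neighbourhood. Adjacent vertices have distinct colours, so this clique has exactly one vertex of each colour in $Q_\ell$. Call it an *$\ell$-block*. Two $\ell$-blocks sharing a vertex of a new colour coincide, so there are exactly $N$ of them.

We claim that every vertex $v$ whose colour is an end of $f_\ell$ lies in exactly one $\ell$-block. Use downward induction on $\ell$. After discarding the neighbours of $v$ in its blocks of higher index, at most

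$$2+4+\dots+2^\ell=2^{\ell+1}-2$$

neighbours remain. Two $\ell$-blocks through $v$ would need at least $2(2^\ell-1)+1$ of them, which is too many. So $v$ lies in at most one $\ell$-block. There are $N$ such blocks and $N$ vertices of the colour of $v$, and the claim follows.

The blocks therefore use up all degrees. Every two adjacent colour classes are joined by a perfect matching, so $X$ is an $N$-fold lift of $F$. In a lift, $\bar T_i(X)\le N\bar T_i(F)$. Equality holds for all $i$ exactly when every triangle lifts to triangles.

Thus the vertices of the old colours form an $N$-sheeted cover of our complex. Conversely, each such cover extends to the same number of cores. By Theorem 5, the cover is uniformly random.

Fix a spanning tree of $B$. Monodromy gives a constant-to-one map from covers onto $\mathrm{Hom}(\Gamma*\Gamma*\Gamma,S_N)$. So the components of $X$ correspond to the joint orbits of three independent, uniformly random actions of $\Gamma$ on $[N]$.

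### The two cases

If $\Gamma$ has no proper subgroup of finite index, all these actions are trivial. Then all components of $U_n(p,c)$ are bounded.

Otherwise $\Gamma$ acts transitively on $k$ points for some $k\ge2$. Let $f$ be the number of fixed points of a uniformly random action on $[N]$. If a given $k$-set is fixed pointwise, we can replace the trivial action on it by a fixed transitive action, and this operation is injective. Hence

$$\mathbb E\tbinom fk\le\mathbb E\,\#\{\text{orbits of size }k\}\le N/k .$$

So $f\le N^{2/3}$ whp.

Condition on the orbit sizes of the three actions, assuming this bound for each. The three orbit partitions are independent and uniform given these sizes. Fix $\eta\in(0,\frac14)$, let $\alpha\in[\eta,\frac12]$, and let $\mathsf H$ be the binary entropy function.

For one action, an invariant set of size $\alpha N$ consists of fixed points and at most $\alpha N/2$ nontrivial orbits. There are at most $N/2$ nontrivial orbits, so there are at most $2^{N\mathsf H(\alpha)/2+o(N)}$ such sets. The expected number of sets of size $\alpha N$ invariant under all three actions is therefore at most

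$$2^{3N\mathsf H(\alpha)/2+o(N)}\binom N{\alpha N}^{-2}=2^{-N\mathsf H(\alpha)/2+o(N)} .$$

Sum over sizes and take complements. Whp no union of joint orbits has size in $[\eta N,(1-\eta)N]$. So one orbit has more than $(1-\eta)N$ points. Since $\eta$ is arbitrary,

$$L_1/n\to\beta:=\kappa(x)\sum_i(1+\pi_iu_i)>0 .$$

The data $(p,c)$ and the rational number $\beta$ are computable from the presentation of $\Gamma$. Either algorithm in Theorem 2 would thus contradict [5]. ∎

## 4. Random pairings

The next two proofs use a coloured configuration model.

Let $H$ be a graph on $[n]$ whose vertices are coloured with a bounded number of colours. Give vertex $v$ a set of $r_v$ stubs, where $\sum r_v=O(n)$. Assume that the total degree $d_H(v)+r_v$ is at most $\Delta$ for all $v$, and at most $K$ whenever $r_v>0$.

For each unordered pair of colours, possibly equal, prescribe a number of stub pairs, consistently with the stub counts. Assume that each prescribed number is either $0$ or at least $\eta n$, for a fixed $\eta>0$. Choose a pairing uniformly subject to these numbers, and add its pairs to $H$ as edges.

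A pair is *bad* if it is a loop, is parallel to another edge, or lies in a triangle. A pairing is *clean* if it has no bad pair.

**Lemma 6.** *If $\Delta=O(1)$, the pairing is clean with probability bounded away from zero for large $n$. If $K\le\log n$ and $\Delta\le n^{1-\delta}$, it is clean with probability at least $e^{-o(n)}$.*

*Proof.* We use standard switchings. At most $b=K(1+K\Delta)=o(n)$ stubs lie within distance 2 of any vertex that has a stub.

Given a bad pair $uv$, choose a pair $u'v'$ with the same ordered colours, both of whose ends are at distance more than 2 from $u$ and from $v$. There are at least $\eta n-2b$ choices. Replace the two pairs by $uv'$ and $u'v$. Afterwards $v$ is still within distance 2 of $u$. So, given the stub at $u$, the switching can be reversed in at most $b$ ways.

A given stub therefore lies in a bad pair with probability $O(b/n)$. By Markov's inequality, at least half of all pairings have at most $J=O(b)$ bad pairs.

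Suppose now that $u'v'$ is also not bad. Then neither new pair is bad: a path of length at most 2 between its ends would contradict either the distance condition or the fact that $u'v'$ is neither a loop nor a parallel edge. Hence no other pair becomes bad, and the number of bad pairs decreases.

Let $\Omega_j$ be the set of pairings with exactly $j$ bad pairs. For $1\le j\le J$ we obtain

$$(\eta n-2b-J)\,|\Omega_j|\le O(nb)\sum_{i<j}|\Omega_i| .$$

So the pairing is clean with probability at least $\frac12(O(b))^{-J}$. Both claims follow. ∎

We quote two giant component theorems in the following combined form.

**Fact 7.** *Take a uniformly random clean pairing. Let $Y$ be the graph formed by its pairs alone, and fix $\theta\in(0,1)$. Assume one of the following.*

1. *We have $\Delta=O(1)$, and the prescribed numbers of pairs, divided by $n$, converge. The colour pairs that occur form a connected graph. Among the vertices of colour $i$ that have stubs, all but $o(n)$ have exactly $a_i\ge2$.*
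2. *There is one colour, $K\le\log n$ and $\Delta\le n^{1-\delta}$. The empirical law of $(r_v)$ converges, together with its mean, to a law giving positive mass to $\{3,4,\dots\}$.*

*Then $Y$ converges locally in probability to the associated Galton–Watson tree, and $L_2(Y[\theta])/n\to0$. The fraction of each colour in the largest cluster converges to the survival probability of the percolated tree from a root of that colour.*

In case 1, the tree gives a vertex of colour $i$ degree $a_i$. Each of its children independently has colour $j$, with probability equal to the limiting fraction of colour-$i$ stubs that are paired to colour $j$. Vertices without stubs are ignored.

To derive Fact 7, first omit the conditioning on cleanness. Local convergence is standard. Given the number of retained edges from each vertex to each colour, the retained graph is a multipartite configuration model.

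In case 1 its mean matrix is irreducible, and the theorem of Gamarnik and Misra [9] gives the size and uniqueness of the giant in the supercritical case. Local convergence then gives the giant's share of each colour. It also handles the case of zero survival probability.

In case 2, Bollobás and Riordan [4, Theorem 2 and Sections 2 and 4] give the conclusions with exponentially small error probabilities.

In both cases, Lemma 6 allows us to condition on cleanness.

## 5. Multiple transitions: proof of Theorem 1

Let $F$ be the tree with vertices $0,1,\dots,R,1',\dots,R'$ and edges $0i$ and $ii'$ for $1\le i\le R$. For rational $\delta\in(0,1]$, put

$$a_0=2,\qquad a_i=a_{i'}=i+2,\qquad x_0=\delta,\qquad x_i=x_{i'}=1 .$$

By Lemma 6, there is a core $X_0$ with edge counts proportional to $x_kx_l$. Apply Theorem 5, and let $G$ be uniform among the $n$-vertex graphs with the resulting profile. The degrees and decorations do not depend on $\delta$.

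Since $F$ is a tree, every core is triangle-free. So the core of $G$ is uniform given its coloured vertex set and edge counts. Each core arises from the same number of pairings, so Fact 7(1) applies with $H$ empty.

**Fixed $\delta$.** Core vertices of colour $k$ have density

$$\alpha_k(\delta)=\kappa(x)\,x_k\sum_{l\sim k}x_l/a_k .$$

Let $\psi_k(\theta)\ge1$ be the expected size of the cluster of such a vertex within its own decoration. This is a polynomial in $\theta$. Let $z_k(\theta,\delta)$ be the survival probability from Fact 7. The decorations percolate independently of the core and of each other. Hence, as $n\to\infty$,

$$\frac{L_1(G[\theta])}n\to g_\delta(\theta)=\sum_k\alpha_k(\delta)\,\psi_k(\theta)\,z_k(\theta,\delta),\qquad \frac{L_2(G[\theta])}n\to0 .\tag{5}$$

**Letting $\delta\to0$.** Let $\zeta_d(\theta)$ be the percolation probability of the $d$-regular tree. It is continuous and vanishes up to $1/(d-1)$. It has a positive right derivative there and is analytic above that point.

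In the limiting tree, a child of a colour-$i$ vertex has colour $i'$ with probability $1/(1+\delta)$. A child of a colour-$i'$ vertex always has colour $i$. So $z_i$ and $z_{i'}$ are both at least $\zeta_{i+2}(\theta/(1+\delta))$.

Conversely, as $\delta\to0$, every ball of fixed radius around a root of colour $i$ or $i'$ converges in law to the ball in the $(i+2)$-regular tree. This gives the matching upper bound. Hence $z_i,z_{i'}\to\zeta_{i+2}(\theta)$.

Also $\alpha_0\to0$ and $\alpha_i,\alpha_{i'}\to\kappa_0/(i+2)$, where $\kappa_0>0$ is the value of $\kappa$ at $\delta=0$. Therefore

$$g_\delta(\theta)\to g(\theta):=\sum_{i=1}^R\frac{\kappa_0}{i+2}\big(\psi_i(\theta)+\psi_{i'}(\theta)\big)\,\zeta_{i+2}(\theta).$$

This function is continuous and is analytic except at the points $1/(i+1)$. At each of them its derivative jumps upwards.

**The sequence.** Take $\delta=1/j$. Choose $n=n(j)$ increasing and so large that:

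- for the first $j$ rationals $\theta$ in a fixed enumeration, both limits in (5) hold to within $1/j$ with probability at least $1-1/j$;
- the law of the radius-$j$ ball around a random core vertex is within $1/j$ of its limit in total variation.

By compactness, pass to a subsequence along which $(p,c)$ converges.

The stated limits of $L_1$ and $L_2$ hold for rational $\theta$. They extend to all $\theta$ because $L_1$ and $L_1+L_2$ are monotone under adding edges and $g$ is continuous.

The core converges locally to a mixture of the regular trees of degrees $3,\dots,R+2$, all with positive weight. On a regular tree, the cluster $\mathcal C$ of the root satisfies $\mathbb E[|\mathcal C|;|\mathcal C|<\infty]=\infty$ exactly at criticality. Decorations change cluster sizes by bounded factors, and the remaining components are bounded. So $\chi(\theta)=\infty$ exactly at the points $1/(i+1)$. ∎

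The graph consists of $R$ macroscopic parts linked through $o(n)$ vertices, together with bounded components. This is the weakly coupled structure proposed in [7]. Here the clustering spectrum forces it, although the degrees are exactly uncorrelated.

## 6. The solvable regime: proof of Theorem 3

Let $\mathcal G$ be the set of graphs in setting (A) or (B), and let $m=O(n)$ be their number of edges. Put

$$j_k=\Big\lfloor\frac{c_kn_k}{k+1}\Big\rfloor,\qquad\tau=\sum_k\frac{p_kc_k}{k+1}\binom k2 .$$

In (A), take $n$ so divisible that all prescribed counts are integers and no rounding occurs. The degrees are uniformly integrable, so $\sum_kj_k\binom k2=(\tau+o(1))n$.

### A lower bound on $|\mathcal G|$

Fix the degree of every vertex. For each $k$, set aside $(k+1)j_k$ vertices of degree $k$ to form $j_k$ copies of $K_{k+1}$. On the remaining vertices we build a triangle-free graph.

- In (A), colour the vertices by degree and take a clean pairing with the remaining edge counts. These counts are all of order $n$, because $c_k<q_k$.
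- In (B), first join each remaining vertex of degree above $\log n$ to its own private set of remaining vertices with degrees in $[1,\log n]$. This uses $o(n)$ edges. Complete this star forest by a clean pairing.

The triangle-free part has $m'=m-\sum_kj_k\binom{k+1}2$ edges. By Stirling's formula and Lemma 6, there are at least $n^{m'-o(n)}$ clean pairings. Each graph arises from $\prod_v r_v!=e^{O(n\log\log n)}$ of them.

Now relabel the $n'=\sum_k(k+1)j_k$ clique vertices among themselves. This gives

$$\frac{n'!}{\prod_k(k+1)!^{\,j_k}\,j_k!}\ge n^{\sum_kkj_k}\,e^{-O(n)}$$

different clique systems. Since $\binom{k+1}2-k=\binom k2$, we conclude that

$$|\mathcal G|\ge n^{\,m-\tau n-o(n)}.\tag{6}$$

### An upper bound

We adapt the random ordering argument of van der Hoorn, Lippner and Mossel [12] to unequal and unbounded degrees. Put

$$\Phi(G)=\sum_{uv\in E(G)}\frac{t_{uv}}{t_{uv}+2}.$$

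We claim that, for each fixed $\varphi$,

$$\#\{G\in\mathcal G:\Phi(G)\ge\varphi n\}\le n^{\,m-\varphi n+o(n)}.\tag{7}$$

Fix $K$. Call an edge *predictable* if its ends have a common neighbour of degree at most $K$ whose label is smaller than both of theirs.

A graph can be reconstructed from its unpredictable edges and at most $K^2n$ further bits. Process the vertices $z=1,2,\dots,n$ in order. When $z$ is reached, all edges at $z$ are already known. If $d_z\le K$, record which pairs of its neighbours are adjacent. Since $\binom{n^2}i\le n^ie^n$, at most $e^{O_K(n)}n^{m-s}$ graphs with $m$ edges have $s$ or more predictable edges.

By uniform integrability, all but $\varepsilon_Kn$ edges have no common neighbour of degree above $K$, where $\varepsilon_K\to0$ as $K\to\infty$. Under a uniformly random relabelling, each such edge is predictable with probability $t_{uv}/(t_{uv}+2)$.

A random variable with values in $[0,m]$ is at least its mean minus 1 with probability at least $1/m$. So at least a $1/m$ fraction of the relabellings of $G$ have at least $\Phi(G)-\varepsilon_Kn-1$ predictable edges. The family in (7) is closed under relabelling. Letting $n\to\infty$ and then $K\to\infty$ proves (7).

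### Almost all triangle vertices lie in clique components

Since $t_{uv}+1\le\min(d_u,d_v)$,

$$\frac{t_{uv}}{t_{uv}+2}\ge\frac{t_{uv}}2\Big(\frac1{d_u+1}+\frac1{d_v+1}\Big).\tag{8}$$

The right sides sum over all edges to $\sum_kT_k/(k+1)\ge(\tau-o(1))n$.

Suppose that $t_{uv}\ge1$, $d_u\le k$ and $N[u]\ne N[v]$. Then one of $d_u+1$ and $d_v+1$ is at least $t_{uv}+3$. So (8) has slack at least $1/(2(k+2)^2)$.

Call $u$ *exceptional* if it lies in a triangle but its component is not a clique. Every exceptional $u$ has an edge $uv$ with $t_{uv}\ge1$ and $N[u]\ne N[v]$. To see this, suppose not, and choose an edge $uv$ in a triangle. Then $N[u]=N[v]$, so every edge at $u$ lies in a triangle. Hence all neighbours of $u$ have closed neighbourhood $N[u]$, and the component is a clique.

Fix $\varepsilon>0$ and $k$. A graph with at least $\varepsilon n$ exceptional vertices of degree at most $k$ therefore has

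$$\Phi\ge\Big(\tau+\frac{\varepsilon}{4(k+2)^2}-o(1)\Big)n .$$

By (6) and (7), such graphs form a vanishing fraction of $\mathcal G$. Since $\varepsilon$ and $k$ are arbitrary, whp there are only $o(n)$ exceptional vertices.

The value of $T_k$ now shows, for $k\ge2$, that $(p_kc_k+o(1))n$ vertices of degree $k$ lie in clique components. For every $k$, there are $(p_k(1-c_k)+o(1))n$ vertices of degree $k$ in no triangle.

### Percolation

Let $H$ consist of the edges that lie in a triangle or meet a vertex of degree above $\log n$. Condition on $H$ and on all the degrees. The remaining edges are distributed as a uniformly random clean pairing, with colours given by degree in (A) and with one colour in (B). Indeed, every such pairing produces a graph in $\mathcal G$ with the same $H$, and every graph with this $H$ arises equally often.

Fact 7 applies. In the limiting tree, a child of a degree-$k$ vertex has degree $l$ with probability $P_{kl}$. This gives the formula for $g$ on the graph of pairs.

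It remains to restore $H$. Its clique components have size $o(n)$. Its other edges meet exceptional or high-degree vertices, so they number $o(n)$ by uniform integrability. Adding one edge increases the number of vertices in components of size at least $t$ by at most $2t$. Moreover, for large fixed $t$, Fact 7 shows that all but a small fraction of the vertices lie in the largest cluster or in clusters smaller than $t$. So restoring $H$ does not change the limits of $L_1/n$ and $L_2/n$.

In (B), the tree has a single type, and $\theta_c$ is the reciprocal of its mean offspring number.

In (A), criticality means that there is a positive vector $f$ with $f_k=\theta(k-1)\sum_lP_{kl}f_l$. Normalising by $\sum_lq_lf_l=1$, we get

$$f_k=\frac{\theta(k-1)}{1-c_k+c_k\theta(k-1)} .$$

The normalisation is then the stated equation for $\theta_c$. Its left side is strictly increasing in $\theta$, so the root is unique.

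For $\theta>\theta_c$ we have $\xi_k<1$, so the fixed-point map is analytic near $(\theta,\xi)$. The Jacobian of a supercritical irreducible branching process at its extinction vector has spectral radius less than 1. The implicit function theorem shows that $\xi$, and hence $g$, is analytic. ∎

## 7. The superposition model: proof of Proposition 4

By the bond percolation theorem of [2], the giant density is $1-z(\theta)$, where $z(\theta)$ is the smallest nonnegative solution of

$$z=\exp\big(\lambda(\Psi(z,\theta)-1)\big),\qquad\Psi(z,\theta)=\mathbb E\,z^{|\mathcal C|-1}.$$

Here $\lambda\in(0,\infty)$ is a constant. The set $\mathcal C$ is the component of a fixed vertex in the Bernoulli graph $G(x,\theta y)$. The pair $(x,y)$ has the size-biased layer type distribution, which does not depend on $\theta$.

Fix $\theta_0\in(0,1)$ with $z_0=z(\theta_0)<1$. Choose $\eta\in(0,\theta_0)$ such that $(z_0+\eta)(\theta_0+\eta)\le\theta_0-\eta$.

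For fixed $(x,y)$, explore $\mathcal C$ by testing, one at a time, edges from reached vertices to unreached vertices. An outcome with $a$ successful and $b$ failed tests has $|\mathcal C|-1=a$. It contributes $(z\theta y)^a(1-\theta y)^b$ to the generating function. For complex $z,\theta$ within $\eta$ of $z_0,\theta_0$, the modulus of this term is at most

$$\big((\theta_0-\eta)y\big)^a\big(1-(\theta_0-\eta)y\big)^b .$$

This is the probability of the same outcome at parameter $\theta_0-\eta$, so these bounds sum to 1.

Thus $\Psi$ is a mixture of polynomials that are all bounded by 1 on one complex neighbourhood of $(z_0,\theta_0)$. It is therefore holomorphic there. A supercritical offspring generating function has derivative less than 1 at its extinction probability. By the implicit function theorem, $z(\theta)$ is analytic at $\theta_0$. ∎
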